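\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\En}{\mathscr{E}}
\usepackage{mathrsfs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\can}{\mu_{\mathrm{can}}}
\DeclareMathOperator{\var}{var}

\title[Level-set surgery and Zhang's inequality]{Level-set surgery and the
asymptotically optimal constant in Zhang's inequality for metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant $c(g)$ in Zhang's lower bound for the
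$\varphi$-invariant of a polarised metric graph of genus $g$ in terms of its
length. This is the inequality behind the effective Bogomolov conjecture over
function fields. We prove that
\[
 \frac{g-1}{6(g+3)}\le c(g)\le\frac{g(g-1)}{6(g+1)^2}\qquad\text{for all } g\ge2 .
\]
The lower bound is more than twice the general bound of Cinkir and at least
$8/9$ of the upper bound. It shows that $c(g)\to1/6$, with an error of order
exactly $1/g$.

The proof is by surgery: we cut the graph at a point and glue the level sets of
the resulting voltage, which turns the graph into a closed pumpkin chain. The
same argument shows that, in every genus and for given length, the equilateral
pumpkin minimises the sum of the reciprocal eigenvalues of the Laplacian
weighted by Zhang's admissible measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Many invariants of the Laplacian on a metric graph can be estimated by the total
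length of the graph alone. Such estimates are most informative when the constant
is optimal and the graphs responsible for it are known. The model case is
Nicaise's bound on the spectral gap \cite{Nic}, which is attained by the
interval.

One estimate of this kind has had important consequences outside analysis.
Zhang \cite{Zh93,Zh10} attached an invariant $\varphi(\Gamma)$, built from a
Green function, to the reduction graph $\Gamma$ of an algebraic curve of genus
$g\ge2$. He conjectured that for some $c(g)>0$
\begin{equation}\label{eq:zhang}
 \varphi(\Gamma)\ge c(g)\,\ell_0+\sum_{1\le i\le g/2}\frac{2i(g-i)}{g}\,\ell_i ,
\end{equation}
where $\ell_0$ is the length of the doubly connected part of $\Gamma$ and the
other $\ell_i$ are lengths of bridges. He also showed that \eqref{eq:zhang}
gives an effective form of the Bogomolov conjecture over function fields of
characteristic zero. The inequality has since entered the proofs of uniform
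Manin--Mumford and Bogomolov theorems \cite{LSW,Yuan}. The coefficients of the
bridges in \eqref{eq:zhang} are exact, so the whole question is the size of the
best constant, which we denote by $c(g)$ from now on.

Zhang \cite{Zh10} treated graphs in which each edge lies on at most one cycle,
and Faber \cite{Fab} proved the conjecture for $g\le4$. The general case is due
to Cinkir \cite{Cin11}, who obtained
\begin{equation}\label{eq:cinkir}
 c(g)\ge\frac{(g-1)^2}{2g(7g+5)} .
\end{equation}
The right-hand side tends to $1/14$. The values $c(2)=1/27$ \cite{dJ,Fab} and
$c(3)=17/288$ \cite{Cin15} are known. For $g\ge4$ we know of no bound better
than \eqref{eq:cinkir}, and of no determination of the behaviour of $c(g)$ for
large $g$.

We approach the problem through the surgery method of Berkolaiko, Kennedy,
Kurasov and Mugnolo \cite{BKKM}. Those authors glue together the points at which
an eigenfunction takes the same value. This reduces an arbitrary graph to a
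chain of pumpkins, which is essentially a one-dimensional object
\cite[Corollary~3.6 and Lemma~5.1]{BKKM}. We replace the eigenfunction by the
voltage that appears when the graph is cut at a point, and we perform the
reduction once for every point of the graph.

Notation is fixed in Section~\ref{sec:prelim}. Section~\ref{sec:tools} states
the effect of three operations: cutting at a point, gluing level sets, and
shrinking bridges. The proofs are in Section~\ref{sec:proofs}. Much of this
material is known in other forms. Energy estimates by shorting go back to
Rayleigh. The description of potentials by the projection onto the cycle space
is developed by de Jong and Shokrieh \cite{dJS}. The expression of $\varphi$
through resistances and the tau constant is taken from \cite{Cin11}, and the
treatment of bridges from \cite{Zh10}. In Section~\ref{sec:pumpkins} we compute
the examples which show how sharp our estimates are.

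The main result is Theorem~\ref{thm:main} in Section~\ref{sec:size}:
\[
 \frac{g-1}{6(g+3)}\le c(g)\le\frac{g(g-1)}{6(g+1)^2}<\frac{g-1}{6(g+2)} .
\]
Thus $c(g)$ tends to $1/6$, and equilateral pumpkins are asymptotically
extremal. The new step is Proposition~\ref{prop:key}. It compares two
expressions for the trace of the Green function: an exact one, obtained by
cutting, and a lower bound, obtained by gluing. The resulting inequality is an
equality for equilateral pumpkins of every genus. It also gives a quantitative
version of the main theorem (Theorem~\ref{thm:family}), a sharp spectral
isoperimetric inequality (Theorem~\ref{thm:trace}), and an improved bound for
curves over function fields (Corollary~\ref{cor:arith}).

We do not find the exact value of $c(g)$ for any individual $g\ge4$. Our bounds
leave a relative gap of $(g-1)/(g(g+3))$, which is at most $1/9$.

\section{Preliminaries and notation}\label{sec:prelim}

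Throughout, $\Gamma$ is a connected metric graph with finitely many edges, all
of finite length. Loops and parallel edges are admitted. We write $\ell$ for the
total length and $\beta$ for the first Betti number. Each edge is given an
orientation, with respect to which derivatives are taken. An interior point of
an edge may be regarded as a vertex of degree two; this changes none of the
quantities below. The space $H^1(\Gamma)$ consists of the continuous functions
with square integrable derivative.

A finite signed measure $m$ of total mass zero has a \emph{potential}
$u_m\in H^1(\Gamma)$. It is determined up to a constant by
$\int u_m'f'\dd x=\int f\dd m$ for all $f\in H^1(\Gamma)$. The \emph{energy} of
$m$ is
\begin{equation}\label{eq:dirichlet}
 \En(m):=\int_\Gamma (u_m')^2\dd x
 =\max_{f\in H^1(\Gamma)}\Big(2\int f\dd m-\int_\Gamma(f')^2\dd x\Big).
\end{equation}
The effective resistance is $r(y,z)=\En(\delta_y-\delta_z)$. By polarisation,
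\begin{equation}\label{eq:polar}
 \En(m)=-\frac12\iint r(y,z)\dd m(y)\dd m(z).
\end{equation}

A \emph{circulation} is a function that is constant on each edge and whose
inflow equals its outflow at each vertex. Circulations form a subspace of
$L^2(\Gamma)$ of dimension $\beta$. Given an orthonormal basis
$\omega_1,\dots,\omega_\beta$ of this subspace, put
\[
 k(x,y)=\sum_{i=1}^{\beta}\omega_i(x)\omega_i(y).
\]

A \emph{polarisation} assigns an integer $q(v)\ge0$ to each vertex, in such a
way that the measure $K=\sum_v(\deg v-2+2q(v))\delta_v$ is non-negative. The
\emph{genus} is $g=\beta+\sum_vq(v)$. We always assume $g\ge2$, and we write
\[
 h:=g-1,\qquad \nu:=k(x,x)\dd x+\sum_vq(v)\delta_v,\qquad \mu:=\nu/g .
\]
The probability measure $\mu$ is Zhang's \emph{admissible measure} \cite{Zh93};
Theorem~\ref{thm:cut}(1) recovers the usual form of its density. The Green
function associated with $\mu$ takes the values
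\[
 G(x):=\En(\delta_x-\mu)\ge0
\]
on the diagonal.

\begin{definition}[Zhang \cite{Zh10}]
The invariants $\varphi$ and $\varepsilon$ of a polarised graph are
\[
 \varphi(\Gamma)=-\frac\ell4+\frac14\int G\dd\big((10g+2)\mu-K\big),\qquad
 \varepsilon(\Gamma)=\int G\dd\big((2g-2)\mu+K\big).
\]
A bridge has \emph{type} $i$, where $1\le i\le g/2$, if its two sides have
genera $i$ and $g-i$. We let $\ell_i$ be the total length of the bridges of type
$i$, and $\ell_0$ the total length of the edges that are not bridges. The
constant $c(g)$ is the largest number for which \eqref{eq:zhang} holds for all
polarised graphs of genus $g$.
\end{definition}

We shall use one result from the potential theory of graphs
\cite{CR}, \cite[Section~14]{BR}. The signed measure $\can:=\nu-K/2$ has mass
one and does not depend on $q$. There is a number $\tau=\tau(\Gamma)$, the
\emph{tau constant}, such that for every $p\in\Gamma$
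\begin{equation}\label{eq:tau}
 \tau=\frac12\int r(x,p)\dd\can(x)
 =\frac14\int_\Gamma\big(\partial_xr(x,p)\big)^2\dd x .
\end{equation}

Let $Z=Z(\Gamma):=\int G\dd\mu$. By \eqref{eq:polar},
\begin{equation}\label{eq:Z}
 Z=\frac12\iint r\dd\mu\dd\mu,\qquad G(x)=\int r(x,y)\dd\mu(y)-Z .
\end{equation}
Hence $\int G\dd\can=2\tau-Z$. Since $K=2g\mu-2\can$, it follows that
$\int G\dd K=(2g+2)Z-4\tau$. Therefore
\begin{equation}\label{eq:phiZ}
 \varphi=2gZ+\tau-\frac\ell4,\qquad \varepsilon=4gZ-4\tau .
\end{equation}

\begin{remark}\label{rem:spectral}
Consider the eigenvalue problem $\int u'f'\dd x=\lambda\int uf\dd\mu$ for all
$f\in H^1(\Gamma)$. By Mercer's theorem, $Z$ is the sum of the reciprocals of
its positive eigenvalues, counted with multiplicity.
\end{remark}

\subsection{Examples of graphs}
An \emph{$n$-pumpkin} has two vertices joined by $n$ edges. It is
\emph{equilateral} if these edges have equal length. A \emph{closed pumpkin
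chain} is a cycle in which every edge has been replaced by a pumpkin. A
\emph{flower} has a single vertex, so that all its edges are loops. In our
examples $q=0$.

\section{Surgery along a current}\label{sec:tools}

This section describes the three operations and their effects. All its
statements are proved in Section~\ref{sec:proofs}.

\subsection{Operations at a single point}

\begin{definition}[Cutting at a point]
Let $x$ be an interior point of an edge $e$. Cutting $e$ at $x$ produces a graph
$\Gamma_x$ with two new vertices of degree one. The part of $e$ before $x$ ends
at $x^-$, and the part after $x$ starts at $x^+$. The \emph{voltage} $t_x$ is
the continuous function on $\Gamma_x$ which is linear on each edge, satisfies
the Kirchhoff condition at each vertex of $\Gamma$, and has
\[
 t_x(x^+)=0,\qquad t_x(x^-)=1 .
\]
If $e$ is not a bridge, $\rho_x$ denotes the resistance between $x^+$ and $x^-$
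in $\Gamma_x$.
\end{definition}

The maximum principle gives $0\le t_x\le1$. If $e$ is a bridge, then $t_x$
equals $0$ on one side of $x$ and $1$ on the other. Otherwise $\rho_x$ is the
length of $e$ plus the resistance between the endpoints of $e$ in
$\Gamma\setminus e$.

\begin{theorem}[Cutting]\label{thm:cut}
\leavevmode
\begin{enumerate}
\item We have $t_x'=k(x,\cdot)$. In particular, $k(x,x)=0$ on bridges and
$k(x,x)=1/\rho_x$ on all other edges.
\item The trace of the Green function is
\[
 Z=\int_\Gamma\var_\mu(t_x)\dd x,
\]
where $\var_\mu$ denotes the variance with respect to $\mu$.
\item For every $p\in\Gamma$,
\[
 \int_\Gamma t_x(p)\big(1-t_x(p)\big)\dd x=\frac\ell4-\tau .
\]
\end{enumerate}
\end{theorem}

\subsection{Operations on level sets}

\begin{definition}[Gluing the level sets]
Suppose $x$ is an interior point of an edge that is not a bridge. Shrink each
edge on which $t_x$ is constant to a point. For each value that $t_x$ takes at a
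vertex, glue together all points with that value. Finally, rejoin $x^+$ and
$x^-$.
\end{definition}

The result is a closed pumpkin chain. A unit current passes through each of its
pumpkins in turn, so the chain behaves electrically like a circle of
circumference $\rho_x$. The next theorem records what this picture says about
$\Gamma$.

\begin{theorem}[Gluing]\label{thm:glue}
Let $x$ be an interior point of an edge that is not a bridge.
\begin{enumerate}
\item The measure $\alpha_x:=\rho_x\,k(x,y)^2\dd y$ satisfies $\alpha_x\le\nu$.
Its image under $t_x$ is Lebesgue measure on $[0,1]$.
\item Let $D(s)=\mu\{t_x\le s\}$ and $\bar D=\int_0^1D(s)\dd s$. Then
\[
 G(x)\,k(x,x)\ge\int_0^1\big(D(s)-\bar D\big)^2\dd s .
\]
\end{enumerate}
\end{theorem}

By part (1), $(\nu-\alpha_x)/h$ is a probability measure. It describes where the
rest of the genus lies once the cycle through $x$ has been accounted for.

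\begin{definition}\label{def:T}
We let $T_x$ be a random variable whose law is the image of $(\nu-\alpha_x)/h$
under $t_x$, and we let $\sigma_x$ be its standard deviation.
\end{definition}

Thus, under $\mu$, the voltage $t_x$ is uniform on $[0,1]$ with probability
$1/g$, and is distributed as $T_x$ with probability $h/g$.

\subsection{Operations removing length}

\begin{theorem}[Shrinking the bridges]\label{thm:bridges}
Let $\Gamma_0$ be obtained from $\Gamma$ by shrinking every bridge to a point
and adding the values of $q$ at the vertices that are merged. Then $\Gamma_0$
has genus $g$ and length $\ell_0$, and
\begin{align*}
 Z(\Gamma)&=Z(\Gamma_0)+\sum_{i\ge1}\frac{i(g-i)}{g^2}\,\ell_i,\\
 \varphi(\Gamma)&=\varphi(\Gamma_0)+\sum_{i\ge1}\frac{2i(g-i)}{g}\,\ell_i,\\
 \varepsilon(\Gamma)&=\varepsilon(\Gamma_0)
   +\sum_{i\ge1}\Big(\frac{4i(g-i)}{g}-1\Big)\ell_i .
\end{align*}
\end{theorem}

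If $\Gamma_0$ is a single point, all its invariants are zero. So it is enough to
study graphs without bridges. For these we introduce
\begin{equation}\label{eq:bY}
 b:=\frac\ell{12}-\tau,\qquad Y:=h^2\int_\Gamma\sigma_x^2\dd x .
\end{equation}

\begin{corollary}\label{cor:formulae}
If $\Gamma$ has no bridges, then
\begin{align}
 h\int_\Gamma\E\big[T_x(1-T_x)\big]\dd x&=\frac{h\ell}{6}+gb,\label{eq:p}\\
 gZ&=\frac{(2g-1)\ell}{12g}-b+\frac Yg,\label{eq:Zexact}\\
 \varphi&=\frac{h\ell}{6g}-3b+\frac{2Y}{g},\label{eq:phiexact}\\
 \varepsilon&=\frac{h\ell}{3g}+\frac{4Y}{g}.\label{eq:epsexact}
\end{align}
\end{corollary}

By \eqref{eq:phiexact}, a lower bound for $\varphi$ amounts to an upper bound
for $b$ in terms of $Y$. Theorem~\ref{thm:glue}(2) will provide one.

\section{Proofs}\label{sec:proofs}

Let $\omega$ be a circulation and let $w\in H^1(\Gamma_x)$. If we integrate
$w'\omega$ over each edge and add the results, the terms at the vertices of
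$\Gamma$ cancel. This leaves
\begin{equation}\label{eq:parts}
 \int_\Gamma w'\omega\dd y=\omega(x)\big(w(x^-)-w(x^+)\big).
\end{equation}
In particular, the integral vanishes when $w\in H^1(\Gamma)$.

\subsection{Proof of Theorem~\ref{thm:cut}}

(1) The function $t_x'$ is constant on each edge of $\Gamma_x$, and its inflow
and outflow agree at each vertex of $\Gamma$. Summing these conditions over the
vertices shows that $t_x'$ takes the same value on the two parts of $e$. So
$t_x'$ is a circulation on $\Gamma$. By \eqref{eq:parts},
$\int t_x'\omega\dd y=\omega(x)$ for every circulation $\omega$. This property
characterises $k(x,\cdot)$. The value $k(x,x)$ is therefore the current driven
through $\Gamma_x$ by a unit voltage. It is $0$ on a bridge and $1/\rho_x$
otherwise.

(2) Fix $y,z\in\Gamma$ and let $u$ be the potential of $\delta_y-\delta_z$. Let
$x\ne y,z$ be an interior point of an edge. Then $u$ is linear near $x$. For
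small $\eta>0$, let $\chi$ be the function on $\Gamma_x$ which rises linearly
from $0$ to $1$ on the segment of length $\eta$ ending at $x^-$, and which
vanishes elsewhere. Then $f=t_x-\chi$ belongs to $H^1(\Gamma)$. Since $t_x'$ is
a circulation, $\int u't_x'=0$. Hence
\[
 t_x(y)-t_x(z)=f(y)-f(z)=\int_\Gamma u'f'=-u'(x).
\]
Squaring and integrating over $x$ gives
\[
 r(y,z)=\int_\Gamma\big(t_x(y)-t_x(z)\big)^2\dd x .
\]
Now integrate against $\frac12\dd\mu(y)\dd\mu(z)$ and use \eqref{eq:Z}.

(3) We may regard $p$ as a vertex. Suppose first that $x$ lies on an edge $e$
that is not a bridge. As seen from $p$ and the two endpoints of $e$, the network
$\Gamma\setminus e$ is equivalent to a star with three legs, some of which may
have resistance zero. Let $C$ be the resistance of the leg leading to $p$.

When the unit voltage is applied between $x^+$ and $x^-$, no current flows along
this leg. So $t:=t_x(p)$ is the voltage at the centre of the star. The two
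routes from $x$ to the centre therefore have resistances $\rho_xt$ and
$\rho_x(1-t)$, and
\[
 r(x,p)=C+\rho_x\,t(1-t).
\]
As $x$ advances along $e$, the numbers $C$ and $\rho_x$ stay fixed, while
$\rho_xt$ decreases at unit rate. Hence $\partial_xr(x,p)=2t_x(p)-1$.

On a bridge, both $|\partial_xr(x,p)|$ and $|2t_x(p)-1|$ equal $1$. So
\eqref{eq:tau} gives $\tau=\int(t_x(p)-\frac12)^2\dd x$, which is the
claim.\qed

\subsection{Proof of Theorem~\ref{thm:glue}}

(1) The Cauchy--Schwarz inequality gives $k(x,y)^2\le k(x,x)k(y,y)$, so
$\alpha_x\le\nu$. Let $\psi$ be a bounded Borel function on $[0,1]$, with
primitive $\Psi$. Apply \eqref{eq:parts} with $w=\Psi\circ t_x$ and
$\omega=t_x'$, for which $\omega(x)=1/\rho_x$. We obtain
\[
 \int\psi(t_x)\dd\alpha_x=\rho_x\int_\Gamma(\Psi\circ t_x)'\,t_x'\dd y
 =\Psi(1)-\Psi(0)=\int_0^1\psi(s)\dd s .
\]

(2) We use a test function that is constant on the level sets of $t_x$. Put
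\[
 F(s)=\rho_x\int_0^s\big(\bar D-D(s')\big)\dd s',\qquad f=F\circ t_x .
\]
Since $F(0)=F(1)=0$, we have $f\in H^1(\Gamma)$ and $f(x)=0$. Write
$I=\int_0^1(D-\bar D)^2\dd s$. Integration by parts gives
\[
 \int f\dd\mu=-\int_0^1F'D\dd s=\rho_xI .
\]
By part (1),
\[
 \int_\Gamma(f')^2\dd y=\frac1{\rho_x}\int F'(t_x)^2\dd\alpha_x
 =\frac1{\rho_x}\int_0^1(F')^2\dd s=\rho_xI .
\]
Now \eqref{eq:dirichlet}, applied to $m=\mu-\delta_x$, gives
$G(x)\ge2\rho_xI-\rho_xI=\rho_xI$.\qed

\subsection{Proof of Theorem~\ref{thm:bridges} and its corollary}

\begin{proof}[Proof of Theorem~\ref{thm:bridges}]
Circulations vanish on bridges. The circulations on $\Gamma$ and on $\Gamma_0$
are thus the same, and the measure $\nu$ of $\Gamma_0$ is the image of that of
$\Gamma$. For the same reason, each side of a bridge has $\nu$-measure equal to
its genus.

If $x$ is not on a bridge, then $t_x$ is constant on every bridge and descends
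to the voltage of $\Gamma_0$. So the integrands in
Theorem~\ref{thm:cut}(2) and (3) take the same values at $x$ for the two graphs.

If $x$ is on a bridge of type $i$, then $\var_\mu(t_x)=i(g-i)/g^2$ and
$t_x(1-t_x)=0$. This proves the formula for $Z$. It also shows that
$\ell/4-\tau$ is the same for $\Gamma$ and $\Gamma_0$. The other two formulae
now follow from \eqref{eq:phiZ}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formulae}]
Write $P_x=\E[T_x(1-T_x)]$. We integrate Theorem~\ref{thm:cut}(3) with respect
to $\nu$ in the variable $p$. For each $x$, the part $\alpha_x$ of $\nu$
contributes $\int_0^1s(1-s)\dd s=1/6$, and the rest contributes $hP_x$. Hence
\[
 \frac\ell6+h\int_\Gamma P_x\dd x=g\Big(\frac\ell4-\tau\Big)
 =g\Big(\frac\ell6+b\Big),
\]
which is \eqref{eq:p}.

Next, $(\E T_x-\frac12)^2=\frac14-P_x-\sigma_x^2$. The formula for the variance
of a mixture therefore gives
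\[
 g\var_\mu(t_x)=\frac1{12}+h\sigma_x^2+\frac hg\Big(\E T_x-\frac12\Big)^2
 =\frac1{12}+\frac h{4g}-\frac hgP_x+\frac{h^2}{g}\sigma_x^2 .
\]
Integrating over $x$, and using Theorem~\ref{thm:cut}(2) and \eqref{eq:p}, we
get \eqref{eq:Zexact}. Finally, \eqref{eq:phiexact} and \eqref{eq:epsexact}
follow by inserting \eqref{eq:Zexact} and $\tau=\ell/12-b$ into
\eqref{eq:phiZ}.
\end{proof}

\section{Flowers and pumpkins}\label{sec:pumpkins}

We now compute the graphs against which our estimates will be measured.

\subsection{Flowers}
On a flower, $t_x$ is constant outside the loop containing $x$, and
$\nu-\alpha_x$ vanishes on that loop. So $\sigma_x=0$. If $p$ is the vertex,
then $t_x(p)$ runs through $[0,1]$ at constant speed as $x$ runs through a loop.
Theorem~\ref{thm:cut}(3) then gives $b=0$. By Corollary~\ref{cor:formulae},
\[
 \varphi=\frac{h\ell}{6g},\qquad \varepsilon=\frac{h\ell}{3g}.
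\]
Together with \eqref{eq:epsexact} and Theorem~\ref{thm:bridges}, this already
determines the best constant for $\varepsilon$ in every genus. The case $g=3$ is
in \cite{Cin15}.

\begin{proposition}
Every polarised graph of genus $g\ge2$ satisfies
\[
 \varepsilon(\Gamma)\ge\frac{g-1}{3g}\,\ell_0
 +\sum_{i\ge1}\Big(\frac{4i(g-i)}{g}-1\Big)\ell_i ,
\]
with equality for flowers.
\end{proposition}

\subsection{Equilateral pumpkins}
For $\varphi$, flowers are not optimal.

\begin{proposition}\label{prop:pumpkin}
The equilateral $(g+1)$-pumpkin of length $\ell$ has genus $g$, and
\[
 b=\frac{h\ell}{6(g+1)^2},\qquad Y=\frac{h^2\ell}{12(g+1)^2},\qquad
 Z=\frac{\ell}{6(g+1)},\qquad \varphi=\frac{gh\,\ell}{6(g+1)^2}.
\]
\end{proposition}

\begin{proof}
Let $a$ be the length of an edge. Then $\rho_x=a+a/g$, so the voltage drops by
$1/(g+1)$ along each of the $g$ edges not containing $x$. The measure
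$\nu-\alpha_x$ vanishes on the edge containing $x$ and is uniform on the others.
Hence $T_x$ is uniform on an interval of length $1/(g+1)$, which gives $Y$.

Let $p$ be a vertex. As $x$ runs through an edge, one of $t_x(p)$ and
$1-t_x(p)$ runs through $[0,g/(g+1)]$ at constant speed.
Theorem~\ref{thm:cut}(3) gives
\[
 \frac\ell4-\tau=\Big(\frac{g}{2(g+1)}-\frac{g^2}{3(g+1)^2}\Big)\ell
 =\frac{g(g+3)}{6(g+1)^2}\,\ell .
\]
Subtracting $\ell/6$ gives $b$. The values of $Z$ and $\varphi$ follow from
Corollary~\ref{cor:formulae}.
\end{proof}

\begin{example}
Pumpkins are not optimal in every genus either. Take the complete graph on four
vertices with edges of length one, so that $g=3$, $\ell=6$ and $\rho_x=2$. With
probability $3/4$, the variable $T_x$ is uniform on an interval of length $1/2$;
otherwise it is the midpoint of that interval. Thus $\sigma_x=1/8$ and $Y=3/8$.

Let $p$ be a vertex. In Theorem~\ref{thm:cut}(3), each edge at $p$ contributes
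$1/6$ and each other edge contributes $11/48$. Hence $b=3/16$, and
\eqref{eq:phiexact} gives $\varphi=17\ell/288$. This is the extremal value found
in \cite{Cin15}, and it is smaller than the value $\ell/16$ of the pumpkin.
\end{example}

\section{The size of Zhang's invariant}\label{sec:size}

We can now state the main result.

\begin{theorem}\label{thm:main}
Every polarised metric graph of genus $g\ge2$ satisfies
\[
 \varphi(\Gamma)\ge\frac{g-1}{6(g+3)}\,\ell_0
 +\sum_{1\le i\le g/2}\frac{2i(g-i)}{g}\,\ell_i .
\]
The optimal constant in \eqref{eq:zhang} satisfies
\[
 \frac{g-1}{6(g+3)}\le c(g)\le\frac{g(g-1)}{6(g+1)^2}.
\]
In particular, $c(g)\to1/6$ as $g\to\infty$, and $1/6-c(g)$ is of order exactly
$1/g$.
\end{theorem}

The proof rests on the following inequality between the two quantities in
\eqref{eq:bY}.

\begin{proposition}\label{prop:key}
If $\Gamma$ has no bridges, then
\begin{equation}\label{eq:key}
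 2g^2b\le h\Big(\sqrt Y+\sqrt{\ell/12}\Big)^2 .
\end{equation}
Equality holds for the equilateral $(g+1)$-pumpkin.
\end{proposition}

\begin{proof}
Let $D_x$ be the distribution function of $T_x$, and put
\[
 P_x=\E[T_x(1-T_x)],\qquad \gamma_x=\int_0^1D_x(s)\big(1-D_x(s)\big)\dd s .
\]

\textbf{Step 1.} We evaluate the bound obtained by gluing. The function $D$ in
Theorem~\ref{thm:glue}(2) satisfies $gD(s)=s+hD_x(s)$. We have
\[
 \int_0^1\Big(s-\frac12\Big)D_x(s)\dd s
 =\E\int_{T_x}^1\Big(s-\frac12\Big)\dd s=\frac{P_x}{2}.
\]
Since $\int_0^1D_x\dd s=1-\E T_x$, we also have
\[
 \int_0^1D_x^2\dd s-\Big(\int_0^1D_x\dd s\Big)^2
 =\E T_x\,(1-\E T_x)-\gamma_x=P_x+\sigma_x^2-\gamma_x .
\]
Expanding the square in Theorem~\ref{thm:glue}(2), and using $h+h^2=gh$, we
obtain
\begin{equation}\label{eq:pointwise}
 g^2\,G(x)\,k(x,x)\ge\frac1{12}+ghP_x+h^2\sigma_x^2-h^2\gamma_x .
\end{equation}

\textbf{Step 2.} We compare this with the exact formula obtained by cutting.
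Since $G\ge0$, discarding the atoms of $\nu$ gives
\[
 gZ=\int G\dd\nu\ge\int_\Gamma G(x)\,k(x,x)\dd x .
\]
Multiply by $g^2$. On the left use \eqref{eq:Zexact}, and on the right use
\eqref{eq:pointwise} and \eqref{eq:p}. The result is
\[
 \frac{g(2g-1)\ell}{12}-g^2b+gY
 \ge\frac\ell{12}+\frac{gh\ell}{6}+g^2b+Y-h^2\int_\Gamma\gamma_x\dd x .
\]
Since $g(2g-1)-1-2gh=h$, this simplifies to
\begin{equation}\label{eq:almost}
 2g^2b\le h\Big(\frac\ell{12}+Y+h\int_\Gamma\gamma_x\dd x\Big).
\end{equation}

\textbf{Step 3.} It remains to bound $\gamma_x$. We use the classical inequality
between Gini's mean difference and the standard deviation (see \cite{Gla}), and
we include its proof. Let $T_x'$ be an independent copy of $T_x$, and let $Q$ be
the quantile function of $T_x$. Then
\[
 \gamma_x=\E\max(T_x,T_x')-\E T_x
 =\int_0^1(2u-1)\big(Q(u)-\E T_x\big)\dd u\le\frac{\sigma_x}{\sqrt3}
\]
by the Cauchy--Schwarz inequality. A second application of that inequality gives
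\[
 h\int_\Gamma\gamma_x\dd x\le\sqrt{\frac{\ell Y}{3}}
 =2\sqrt Y\sqrt{\frac{\ell}{12}} .
\]
Inserting this into \eqref{eq:almost} proves \eqref{eq:key}.

For the equilateral pumpkin, Proposition~\ref{prop:pumpkin} shows that both
sides of \eqref{eq:key} equal $g^2h\ell/(3(g+1)^2)$.
\end{proof}

We shall deduce Theorem~\ref{thm:main} from a family of inequalities which also
take the tau constant into account.

\begin{theorem}\label{thm:family}
If $\Gamma$ has no bridges and $-3<s\le1$, then
\begin{equation}\label{eq:family}
 \varphi(\Gamma)\ge\frac{(1-s)(g-1)}{6\big((1-s)g+3+s\big)}\,\ell
 +s\Big(\frac\ell{12}-\tau\Big).
\end{equation}
\end{theorem}

\begin{proof}
Define $\theta$ by $1+\theta=4g/((3+s)h)$, that is,
\[
 \theta=\frac{(1-s)g+3+s}{(3+s)h}>0 .
\]
By \eqref{eq:key} and the inequality of arithmetic and geometric means,
\[
 \frac{2g^2b}{h}\le(1+\theta)Y+\Big(1+\frac1\theta\Big)\frac\ell{12}.
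\]
Multiplying by $2/(g(1+\theta))$, we find
\[
 \frac{2Y}{g}\ge(3+s)b-\frac{\ell}{6g\theta}.
\]
So \eqref{eq:phiexact} gives
\[
 \varphi\ge sb+\frac{\ell}{6g}\Big(h-\frac1\theta\Big)
 =sb+\frac{\ell}{6g}\cdot\frac{(1-s)gh}{(1-s)g+3+s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:family} with $s=0$ to $\Gamma_0$, and then use
Theorem~\ref{thm:bridges}. This proves the inequality, and with it the lower
bound on $c(g)$. The upper bound is Proposition~\ref{prop:pumpkin}. The two
bounds can be written as
\[
 \frac{3g+1}{6(g+1)^2}\le\frac16-c(g)\le\frac{2}{3(g+3)},
\]
which gives the last assertion.
\end{proof}

\begin{remark}
Positive values of $s$ give stability. For $s=1/2$, the bound
\eqref{eq:family} reads $\varphi\ge h\ell/(6(g+7))+b/2$. Hence a bridgeless
graph with $\varphi\le\ell/6$ must satisfy
\[
 \tau\ge\frac\ell{12}-\frac{8\ell}{3(g+7)} .
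\]
So in large genus the tau constant of a nearly optimal graph cannot be much
smaller than that of a flower.
\end{remark}

The choice $s=-1$ gives an inequality that is sharp in every genus. By
Remark~\ref{rem:spectral}, it concerns the sum of the reciprocal eigenvalues of
the Laplacian weighted by the admissible measure.

\begin{theorem}\label{thm:trace}
Every polarised metric graph of genus $g\ge2$ and length $\ell$ satisfies
\[
 Z(\Gamma)\ge\frac{\ell}{6(g+1)},
\]
with equality for the equilateral $(g+1)$-pumpkin.
\end{theorem}

\begin{proof}
Suppose first that there are no bridges. By \eqref{eq:phiZ},
$2gZ=\varphi+b+\ell/6$. By \eqref{eq:family} with $s=-1$,
$\varphi+b\ge h\ell/(6(g+1))$. Hence $2gZ\ge g\ell/(3(g+1))$.

The general case follows from Theorem~\ref{thm:bridges}, because
\[
 \frac{i(g-i)}{g^2}\ge\frac{g-1}{g^2}\ge\frac1{6(g+1)} .
\]
The statement about equality is Proposition~\ref{prop:pumpkin}.
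\end{proof}

We turn to the consequence for algebraic curves. Let $B$ be a smooth projective
connected curve over an algebraically closed field of characteristic zero. Let
$X$ be a smooth projective geometrically connected curve of genus $g\ge2$ over
the function field of $B$, with semistable reduction. For a closed point
$v\in B$, let $\Gamma_v$ be the dual graph of the fibre over $v$ of the minimal
regular model. Its edges have length one, and $q$ records the geometric genera
of the components. Put $\delta_i=\sum_v\ell_i(\Gamma_v)$.

Zhang \cite[Sections~1.3 and~1.4]{Zh10} proved that the self-intersection of the
admissible dualising sheaf of $X$ satisfies
\[
 \omega_a^2\ge\frac{2g-2}{2g+1}\sum_{v}\varphi(\Gamma_v).
\]
Combining this with Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:arith}
In this situation,
\[
 \omega_a^2\ge\frac{2g-2}{2g+1}\bigg(\frac{g-1}{6(g+3)}\,\delta_0
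 +\sum_{1\le i\le g/2}\frac{2i(g-i)}{g}\,\delta_i\bigg).
\]
\end{corollary}

The effective Bogomolov bound of \cite{Cin11} is deduced from a lower bound for
$\omega_a^2$ of exactly this form. Its coefficient of $\delta_0$ improves
accordingly.

We finish by comparing Theorem~\ref{thm:main} with the earlier results.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccccc}
 $g$ & $2$ & $3$ & $4$ & $10$ & $\to\infty$\\ \hline
 Cinkir's general bound \eqref{eq:cinkir}
   & $1/76$ & $1/39$ & $3/88$ & $27/500$ & $1/14$\\
 Lower bound of Theorem~\ref{thm:main}
   & $1/30$ & $1/18$ & $1/14$ & $3/26$ & $1/6$\\
 Exact value, where known
   & $1/27$ & $17/288$ & & & \\
 Equilateral pumpkin
   & $1/27$ & $1/16$ & $2/25$ & $15/121$ & $1/6$
\end{tabular}
\end{center}
The ratio of our lower bound to \eqref{eq:cinkir} is
$g(7g+5)/(3(g-1)(g+3))$. It exceeds $2$ for every $g\ge2$, since
$g^2-7g+18>0$, and it tends to $7/3$. The ratio of our lower bound to the value
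of the pumpkin is $1-(g-1)/(g(g+3))$, which is at least $8/9$. In genus two and
three, the known exact values are slightly larger than our bound.

Finally, the theorem identifies the best constant that does not depend on the
genus.

\begin{corollary}
The largest constant that can replace $c(g)$ in \eqref{eq:zhang} for all
$g\ge2$ simultaneously is $1/27$.
\end{corollary}

\begin{proof}
We have $c(2)=1/27$ by \cite{dJ,Fab}, and $c(g)\ge1/18$ for $g\ge3$ by
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
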